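\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SPD}{\textsf{SPD}}

\title{Embedding Shortest Path Decompositions via Tent Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abraham, Filtser, Gupta and Neiman proved that a weighted graph with a
shortest path decomposition of depth $k$ embeds into $\ell_p$ with
distortion $O(k^{1/p})$. We give a short, deterministic proof of this
theorem. In each cluster of the decomposition we describe a vertex by three
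distances, view them as a point of a half-space in $\R^3$, and evaluate a
fixed family of tent functions at this point. The analysis needs only the
triangle inequality and rounding to a grid. The random sawtooth function, the
interpolation between scales and the concentration argument of the original
proof all disappear. The same construction also recovers the known bound of
$O(k\log n)$ on the dimension.
\end{abstract}

\section{Introduction}

Embeddings of graph metrics into normed spaces are a basic tool for cut and
flow problems~\cite{LLR95}. A map $f$ from a metric space $(V,d)$ into
$\ell_p$ has \emph{expansion} at most $\rho$ and \emph{contraction} at most
$\tau$ if
\[
  d(u,v)/\tau\;\le\;\|f(u)-f(v)\|_p\;\le\;\rho\cdot d(u,v)
  \qquad\text{for all }u,v\in V,
\]
and in that case its \emph{distortion} is at most $\rho\tau$. For restricted
families of graphs, one hopes to bound the distortion by a structural
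parameter and not by the number $n$ of vertices.

Abraham, Filtser, Gupta and Neiman~\cite{AFGN22} found such a parameter. A
\emph{shortest path decomposition} (\SPD) takes a graph apart in rounds,
removing one shortest path from each remaining component in each round. Its
\emph{depth} is the number of rounds. They showed that depth $k$ gives
distortion $O(k^{1/p})$. For graphs of pathwidth $k$ in $\ell_1$, their
result replaced the bound $(4k)^{k^3+1}$ of Lee and Sidiropoulos~\cite{LS13}
by $O(\sqrt k)$. For planar graphs it gave a second proof of Rao's
$O(\sqrt{\log n})$ bound~\cite{Rao99}.

\subsection{Our Results}

We give a simpler proof of the main theorem of~\cite{AFGN22}.

\begin{theorem}[Embedding Theorem \cite{AFGN22}]\label{thm:main}
If a weighted graph $G$ has an \SPD{} of depth $k$, then for every
$p\in[1,\infty]$ its shortest path metric embeds into $\ell_p$ with
distortion $O(k^{1/p})$. The implied constant is absolute.
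\end{theorem}

Our embedding is one explicit map that works for all $p$. The proof, in
Sections~\ref{sec:embed}--\ref{sec:tent}, is self-contained.

\medskip\noindent\emph{Remark.}
For every $p\in[1,\infty]$, each finite subset of $\ell_2$ is isometric to a
subset of $\ell_p$ (a classical fact; see~\cite{Bal90}). So for $p<2$ one can
pass through $\ell_2$, as in~\cite{AFGN22}, and the bound becomes
$O(k^{\min\{1/p,1/2\}})$. The diamond graphs show that this is tight for
each fixed $p>1$~\cite{NR02,LN04,JS09}.

\medskip
The consequences drawn in~\cite{AFGN22} follow as before. We recall the one
for pathwidth in Section~\ref{sec:spd}. In Section~\ref{sec:dim} we also
recover their bound on the dimension, again without randomness.

\subsection{Technical Ideas}

Let $X$ be a component that arises during the decomposition, and let $P$ be
the path removed from it. The proof in~\cite{AFGN22} starts from three
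distances attached to a vertex $v\in X$: the distance $a(v)$ to $P$, the
distance $b(v)$ to an endpoint of $P$, and the distance $h(v)$ to the outside
of $X$. The first two tell apart vertices near $P$. The third is a budget: a
Lipschitz coordinate that vanishes outside $X$ must be $O(h(v))$ at $v$. We
keep this starting point.

The difficulty is that $b(v)$ may far exceed the budget. In~\cite{AFGN22},
$a$ is truncated, while $b$ is folded by a periodic sawtooth function whose
period is comparable to $h(v)$. Nearby vertices may choose different periods,
so two scales are interpolated. Folding may identify distant values, so the
sawtooth is shifted and stretched at random, and its expected effect is
computed by integration. A Chernoff bound over independent copies then
produces a single embedding.

We do not fold. The distortion depends only on how many coordinates are
nonzero at one vertex, so we can afford a separate coordinate for every
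location and scale. We treat $y=(a(v),b(v),h(v))$ as one point of the upper
half-space, and cover the half-space with tents whose width is proportional
to their distance from the boundary plane. Such tents respect the budget, and
only $O(1)$ of them are nonzero at any point. Each tent is a fixed Lipschitz
function, so there is nothing to interpolate.

It remains to separate two points $y$ and $y'$. Our tents are centered at
grid points and use the $\ell_1$ norm. Round each entry of $y$ to the grid,
in the direction away from $y'$, and call the result $z$. Then $y$ lies on an
$\ell_1$-geodesic from $z$ to $y'$. So along the way from $y$ to $y'$, the
tent at $z$ decreases at unit rate until it reaches zero. This observation
replaces all of the probabilistic analysis.

Finally, we choose the component that serves a pair $u,v$ by a single rule:
it is the last one that contains the ball of radius $d(u,v)/5$ around $u$.

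\subsection{Other Related Work}

The closest work is~\cite{AFGN22}, and we know of no other proof of
Theorem~\ref{thm:main}. Besides the three distances, we take from it the
triangle inequality estimate along $P$, the bound on expansion by counting
nonzero coordinates, and the use of sign vectors to save dimensions.
Filtser~\cite{Fil20} applied that embedding to partial decompositions, and
used a similar interpolation between scales to embed terminals of planar
graphs.

Cubes whose size is proportional to their distance from a boundary go back to
Whitney~\cite{Whi34}, and embeddings built from bump functions at all scales
go back to Assouad~\cite{Ass83}. Seo~\cite{Seo11} used Whitney decompositions
to glue local bi-Lipschitz embeddings. Bate and Garc\'ia Pulido~\cite{BG22}
used them to embed a Euclidean domain, with its boundary collapsed to a
point, into Hilbert space. Our Lemma~\ref{lem:tent} is a half-space variant
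of their construction, in which the choice of $\ell_1$ tents at grid corners
turns the lower bound into an identity. Tents and related landmark functions
on grids are also used for persistence diagrams~\cite{PMK19,MV24}. Our
contribution is to show that this elementary device suffices for
Theorem~\ref{thm:main}.

Two recent preprints~\cite{OAI26a,OAI26b} give embeddings into $L_1$, with
distortion independent of $n$, for planar graphs and for graphs of bounded
treewidth. Those statements do not cover Theorem~\ref{thm:main} even for
$p=1$, since graphs with an \SPD{} of depth $2$ can have arbitrarily large
clique minors~\cite{AFGN22}.

\section{Preliminaries and Notation}

Throughout, $G=(V,E,w)$ is a connected undirected graph with $n\ge2$ vertices
and positive edge weights, and $d$ is its shortest path metric. For
$X\subseteq V$, we write $d_X$ for the shortest path metric of the induced
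subgraph $G[X]$, so $d\le d_X$ on $X$. The distance from a vertex to a set is
its distance to the nearest element. We identify a path with its vertex set,
and read $1/p$ as $0$ when $p=\infty$.

\subsection{The Tent Functions}

Let $\HH=\{y\in\R^3: y_3\ge0\}$. A \emph{tent} is a function
$g_{s,z}:\HH\to\R$ of the form
\[
  g_{s,z}(y)=\max\{0,\;4s-\|y-z\|_1\},
\]
where $s=2^j$ for some $j\in\Z$, and $z\in(s\Z)^3$ satisfies
$5s\le z_3\le10s$. The next lemma is proved in Section~\ref{sec:tent}.

\begin{lemma}[Tent Lemma]\label{lem:tent}
Let $N=2^{11}$. For all $y,y'\in\HH$:
\begin{enumerate}
\item Every tent $g$ satisfies $0\le g(y)\le y_3$ and
      $|g(y)-g(y')|\le\|y-y'\|_1$.
\item At most $N$ tents are nonzero at $y$.
\item If $y_3>0$, then some tent $g$ satisfies
      $g(y)-g(y')\ge\min\{y_3/10,\;\|y-y'\|_1\}$.
\end{enumerate}
\end{lemma}

\section{Shortest Path Decompositions}\label{sec:spd}

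\begin{definition}[\SPD{} \cite{AFGN22}]
An \SPD{} of $G$ consists of vertex sets called \emph{clusters}, arranged in
levels, together with a shortest path $P_X$ of $G[X]$ for each cluster $X$.
The only cluster of level $1$ is $V$. The clusters of level $i+1$ are the
connected components of the graphs $G[X\setminus P_X]$, where $X$ ranges over
the clusters of level $i$. The \emph{depth} is the number of nonempty levels.
\end{definition}

Clusters of the same level are disjoint, so in an \SPD{} of depth $k$ each
vertex lies in at most $k$ clusters.

As an example, suppose that $G$ has pathwidth $k$. Take a path decomposition
with nonempty bags of size at most $k+1$, and a shortest path from a vertex
of the first bag to a vertex of the last. The bags that meet a connected
subgraph are consecutive, so removing this path shrinks every bag. Repeating
this in each component gives an \SPD{} of depth at most $k+1$. With
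Theorem~\ref{thm:main} and the remark after it, this argument
of~\cite{AFGN22} yields the following.

\begin{corollary}[\cite{AFGN22}]
Weighted graphs of pathwidth $k$ embed into $\ell_p$ with distortion
$O(k^{\min\{1/p,1/2\}})$.
\end{corollary}

\section{The Embedding Algorithm}\label{sec:embed}

Fix an \SPD{} of depth $k$. For each cluster $X$, let $r_X$ be an endpoint of
$P_X$. For $v\in X$ put
\[
  a_X(v)=d_X(v,P_X),\qquad b_X(v)=d_X(v,r_X),\qquad
  h_X(v)=d(v,V\setminus X).
\]
For $X=V$, we let $h_V$ be constant and equal to the diameter of $G$. Define
$\pi_X:V\to\HH$ by
\[
  \pi_X(v)=\begin{cases}
    \bigl(a_X(v),\,b_X(v),\,h_X(v)\bigr)&\text{if }v\in X,\\
    (0,0,0)&\text{otherwise.}
  \end{cases}
\]
The embedding $f$ has one coordinate for each cluster $X$ and each tent $g$:
\[
  f_{X,g}(v)=g\bigl(\pi_X(v)\bigr).
\]
Properties 1 and 2 of the Tent Lemma immediately give the following.

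\begin{observation}\label{obs:sparse}
The coordinate $f_{X,g}$ vanishes outside $X$, and $0\le f_{X,g}\le h_X$ on
$X$. Each vector $f(v)$ has at most $Nk$ nonzero entries.
\end{observation}

We discard the coordinates that vanish on all of $V$. Finitely many remain.

\section{The Analysis}\label{sec:analysis}

We show that no coordinate stretches a distance by much, and that every pair
is well separated by some coordinate.

\begin{lemma}[Expansion Bound]\label{lem:exp}
For all $u,v\in V$, every coordinate satisfies
$|f_{X,g}(u)-f_{X,g}(v)|\le3\,d(u,v)$.
\end{lemma}

\begin{lemma}[Contraction Bound]\label{lem:con}
For all distinct $u,v\in V$, some coordinate satisfies
$f_{X,g}(u)-f_{X,g}(v)\ge d(u,v)/50$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Observation~\ref{obs:sparse}, $f(u)-f(v)$ has at most $2Nk$ nonzero
entries. The two lemmas therefore give
\[
  \frac{d(u,v)}{50}\;\le\;\|f(u)-f(v)\|_p\;\le\;3\,(2Nk)^{1/p}\,d(u,v).
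  \qedhere
\]
\end{proof}

\subsection{Bounding the Expansion: Proof of Lemma~\ref{lem:exp}}

By summing along a shortest path, it is enough to show that $f_{X,g}$ changes
by at most $3w(e)$ across each edge $e=\{u,v\}$.

If both ends lie in $X$, then $e$ is an edge of $G[X]$, so each of
$a_X,b_X,h_X$ changes by at most $w(e)$. Hence
$\|\pi_X(u)-\pi_X(v)\|_1\le3w(e)$, and Property~1 of the Tent Lemma applies.
If $u\in X$ and $v\notin X$, then $f_{X,g}(v)=0$ and
$0\le f_{X,g}(u)\le h_X(u)\le w(e)$. If neither end lies in $X$, both values
are zero. \qed

\subsection{Bounding the Contraction: Proof of Lemma~\ref{lem:con}}

Let $\Delta=d(u,v)$ and $B=\{x\in V: d(u,x)<\Delta/5\}$. A shortest path from
$u$ to a vertex of $B$ stays in $B$, so $G[B]$ is connected. Among the
clusters that contain $B$ (one of them is $V$), let $X$ have the largest
level. We drop the subscript $X$ from $a,b,h$ and $\pi$.

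The path $P_X$ meets $B$, since otherwise a component of $G[X\setminus P_X]$
would be a cluster of larger level containing $B$. Thus $u$ reaches $P_X$ by
a path of length less than $\Delta/5$ inside $B\subseteq X$. On the other
hand, every vertex outside $X$ is outside $B$, and the diameter of $G$ is at
least $\Delta$. Hence
\begin{equation}\label{eq:ball}
  a(u)<\Delta/5\le h(u).
\end{equation}
We claim that
\begin{equation}\label{eq:gap}
  \|\pi(u)-\pi(v)\|_1\ge\Delta/10 .
\end{equation}
If $v\notin X$, the third entries already differ by $h(u)\ge\Delta/5$. If
$v\in X$, let $u',v'$ be vertices of $P_X$ nearest in $d_X$ to $u,v$,
respectively. Since $P_X$ is a shortest path of $G[X]$ that starts at $r_X$,
\[
  d_X(u',v')=|b(u')-b(v')|\le a(u)+|b(u)-b(v)|+a(v).
\]
Therefore
\begin{align*}
  \Delta\le d_X(u,v)&\le a(u)+d_X(u',v')+a(v)\\
  &\le 2a(u)+2a(v)+|b(u)-b(v)|\\
  &\le 4a(u)+2\,\|\pi(u)-\pi(v)\|_1 ,
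\end{align*}
where the last step uses $a(v)\le a(u)+|a(u)-a(v)|$. As $4a(u)<4\Delta/5$,
this proves~\eqref{eq:gap}.

Now apply Property~3 of the Tent Lemma to $y=\pi(u)$ and $y'=\pi(v)$.
By~\eqref{eq:ball} and~\eqref{eq:gap}, it gives a tent $g$ with
$f_{X,g}(u)-f_{X,g}(v)\ge\min\{\Delta/50,\Delta/10\}=\Delta/50$. \qed

\section{The Tent Lemma: Proof of Lemma~\ref{lem:tent}}\label{sec:tent}

\paragraph{Property 1.}
The Lipschitz bound is the triangle inequality. For the upper bound,
$4s-\|y-z\|_1\le4s-(z_3-y_3)\le y_3$, because $z_3\ge5s$.

\paragraph{Property 2.}
Suppose that $g_{s,z}(y)>0$. Then $|y_i-z_i|<4s$ for $i=1,2,3$, and in
particular $s<y_3<14s$. So $\log_2s$ is one of at most $4$ consecutive
integers. Given $s$, each $z_i/s$ is one of at most $8$ consecutive integers.
This leaves at most $4\cdot8^3=N$ tents.

\paragraph{Property 3.}
Let $s$ be the power of two with $5s\le y_3<10s$. Round $y$ away from $y'$:
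\[
  z_i=\begin{cases}
    s\lfloor y_i/s\rfloor&\text{if }y'_i\ge y_i,\\
    s\lceil y_i/s\rceil&\text{otherwise.}
  \end{cases}
\]
Then $5s\le z_3\le10s$, so $g=g_{s,z}$ is a tent. Since $\|y-z\|_1\le3s$, we
have $g(y)\ge s>y_3/10$. Each $y_i$ lies between $z_i$ and $y'_i$, so
$\|y'-z\|_1=\|y'-y\|_1+\|y-z\|_1$. It follows that
$g(y')=\max\{0,\,g(y)-\|y-y'\|_1\}$, that is,
\[
  g(y)-g(y')=\min\{g(y),\;\|y-y'\|_1\}.
\]
This proves the lemma, and completes the proof of Theorem~\ref{thm:main}.
\qed

\section{Reducing the Dimension}\label{sec:dim}

In~\cite{AFGN22} the dimension is reduced by two separate arguments, one for
each of their two kinds of coordinates. We have only one kind, and the
simpler argument, which replaces coordinates by sign vectors, applies to it.

\begin{theorem}[Dimension Bound \cite{AFGN22}]\label{thm:dim}
The embedding in Theorem~\ref{thm:main} can be chosen to have dimension
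$O(k\log n)$.
\end{theorem}

\begin{proof}
Give the coordinate indexed by $X$ and $g_{s,z}$ the color
\[
  \bigl(\text{level of }X,\;\;\log_2s\bmod4,\;\;z/s\bmod8\bigr),
\]
where the last residue is taken entrywise. There are $Nk$ colors. A vertex
lies in at most one cluster of each level, so the proof of Property~2 shows
that at most one coordinate of each color is nonzero at any vertex. In
particular, each color has at most $n$ coordinates.

Let $m=\lceil8\ln n\rceil$. The fraction of $\{\pm1\}^m$ within Hamming
distance $m/4$ of a given vector is at most $e^{-m/8}\le1/n$, by the standard
binomial tail bound. So we can greedily choose $n$ sign vectors, any two of
which differ in at least $m/4$ entries. Assign one of them, $\sigma_j$, to
each coordinate $j$, using distinct vectors within each color. For a color
$c$ let
\[
  F_c(v)=m^{-1/p}\sum_{j\text{ of color }c}f_j(v)\,\sigma_j\;\in\R^m,
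\]
and let $F$ be the concatenation of the maps $F_c$. Its dimension is
$Nkm=O(k\log n)$.

Fix $u\ne v$ and let $\Delta=d(u,v)$. In
$F_c(u)-F_c(v)=m^{-1/p}\sum_j(f_j(u)-f_j(v))\sigma_j$ at most two terms are
nonzero, and each has norm at most $3\Delta$ by Lemma~\ref{lem:exp}. Hence
$\|F(u)-F(v)\|_p\le6(Nk)^{1/p}\Delta$.

For the lower bound, let $j$ be the coordinate given by Lemma~\ref{lem:con},
and let $c$ be its color. Note that $f_j(u)\ge\Delta/50$. If no other
coordinate of color $c$ is nonzero at $v$, then
$\|F_c(u)-F_c(v)\|_p=f_j(u)-f_j(v)\ge\Delta/50$. Otherwise
\[
  F_c(u)-F_c(v)=m^{-1/p}\bigl(f_j(u)\,\sigma_j-f_{j'}(v)\,\sigma_{j'}\bigr)
\]
for some $j'\ne j$ of color $c$. Since $f_{j'}(v)>0$, each entry in which
$\sigma_j$ and $\sigma_{j'}$ differ has absolute value at least
$m^{-1/p}\Delta/50$. In both cases
$\|F(u)-F(v)\|_p\ge4^{-1/p}\Delta/50$.
\end{proof}

\section{Conclusions}

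The embedding theorem for shortest path decompositions follows from two
elementary facts. For every pair of vertices, some cluster maps the pair to
well-separated points of a half-space, one of them far from the boundary.
Such points are told apart by a fixed family of tents with bounded overlap.

Our proof does not improve the asymptotic bounds of~\cite{AFGN22}, and we
have not optimized the constants. In particular, it does not address their
question of whether $O(\sqrt k)$ can be improved for embedding graphs with an
\SPD{} of depth $k$ into $\ell_1$.

\end{document}
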